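\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\aet}{\mathrm{\acute{e}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Determinants and torsion of abelian varieties\\ over Lubin-Tate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ozeki's finiteness theorem for the torsion of an abelian variety
with potential good reduction over a Lubin-Tate extension.
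The proof consists of a dimension count and the evaluation of a determinant at one Galois element,
and it yields a slightly sharper statement.
\end{abstract}

\section{Introduction}

Fix a prime $p$, and call the finite extensions of $\Q_p$ {\it $p$-adic fields}.
An abelian variety $A$ over a $p$-adic field $K$ has only finitely many torsion points
over each finite extension of $K$, by Mattuck \cite{Ma}.
When $A$ has potential good reduction, Imai \cite{Im} proved that this remains true
over $K(\mu_{p^{\infty}})$.
Ozeki \cite{Oz1} asked what happens when the cyclotomic tower is replaced by
the Lubin-Tate extension $k_{\pi}$ attached to a uniformizer $\pi$ of a $p$-adic field $k$.

Write $q$ for the cardinality of the residue field of $k$, and put $d=[k:\Q_p]$.
Let $d_G$ be the degree over $\Q_p$ of the Galois closure of $k/\Q_p$,
and $e_G$ the ramification index of this closure over $k$.
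The main theorem of \cite{Oz1} says that, for $A$ with potential good reduction,
$A(Kk_{\pi})_{\tor}$ is finite unless $\Nr_{k/\Q_p}(\pi)$ is a $q$-Weil integer
(Definition \ref{def:Weil}) of weight $sd_G/t$ for some integers
$1\le s\le e_G$ and $1\le t\le sd_G$.
Ozeki later showed that only $s=1$ has to be excluded \cite[Theorem 1.1]{Oz2}.
Some exception is unavoidable, by an example of Taguchi \cite[Remark 2.10]{Oz1}.

The purpose of this note is to give a simpler proof of Ozeki's theorem.
We obtain it in the following form, in which the Galois closure no longer appears.

\begin{theorem}
\label{thm:av}
Suppose that the abelian variety $A/K$ has potential good reduction,
and that there is no integer $1\le t\le d$ for which
$\Nr_{k/\Q_p}(\pi)$ is a $q$-Weil integer of weight $d/t$.
Then $A(L)_{\tor}$ is finite for every finite extension $L$ of $Kk_{\pi}$.
\end{theorem}

\noindent
As $d$ divides $d_G$, each weight $d/t$ equals $d_G/t'$ for an integer $1\le t'\le d_G$.
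Hence Theorem \ref{thm:av} contains \cite[Theorem 1.1]{Oz1}; see also Remark \ref{rem:ex}.

As in \cite{Oz1}, the $p$-primary torsion is controlled by a statement on \'etale cohomology.
The next theorem contains \cite[Theorem 1.2]{Oz1}, again because $d$ divides $d_G$.

\begin{theorem}
\label{thm:var}
Let $X/K$ be a proper smooth variety with potential good reduction,
let $i\neq 2r$ be integers, and let $V$ be a subquotient of the
$G_K$-representation $H^i_{\aet}(X_{\overline{K}},\Q_p(r))$.
If $V^{G_L}\neq 0$ for a finite extension $L$ of $Kk_{\pi}$,
then there is a non-zero $h\in [r-i,r]\cap (1/d)\Z$ such that
$\Nr_{k/\Q_p}(\pi)$ is a $q$-Weil number of weight $-(i-2r)/h$
and $q^r\Nr_{k/\Q_p}(\pi)^{-h}$ is an algebraic integer.
\end{theorem}

The proof in \cite{Oz1} has three main steps.
It compares Lubin-Tate towers over different fields in order to make $k/\Q_p$ Galois.
It then uses the theory of locally algebraic representations \cite[Chapter III]{Se2}
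to write each constituent of $V^{G_L}$ as a product of conjugates of the Lubin-Tate character.
Finally it computes all the Frobenius eigenvalues from the filtered $\varphi$-module
of that character, and multiplies their conjugates together.
The proof in \cite{Oz2} also rests on locally algebraic characters and their $\varphi$-modules,
and the former already appear in the treatment of the cyclotomic case
by Kubo and Taguchi \cite[Section 3]{KT}.

We need none of these three steps, and the Lubin-Tate character is never used.
From $V^{G_L}$ we produce an irreducible $\Q_p$-representation $W$ of $\Gal(k_{\pi}/k)$.
The number $h$ is the mean of the Hodge-Tate weights of $W$,
and it lies in $(1/d)\Z$ by a dimension count (Lemma \ref{lem:count}).
The norm of $\pi$ enters through $\det W$, which over a finite extension of $k$ is
an unramified twist of a power of the {\it cyclotomic} character (Lemma \ref{lem:det}).
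The geometric input, namely the crystalline comparison theorem and the Weil conjectures,
is the same as in \cite{Oz1}.

Several ideas are borrowed.
The strategy of comparing $\Nr_{k/\Q_p}(\pi)$ with the weights of the crystalline Frobenius
is Ozeki's, and it follows the weight arguments of \cite{CSW} and \cite{KT}.
The field of endomorphisms of a simple constituent is used in \cite[Section 3]{KT}.
Our induction from $K$ to $k$ takes the place of the extension of characters in
\cite[Lemma 2.5]{Oz1}.
Playing the Hodge-Tate weight of a determinant against its Weil weight is a device
familiar from Faltings \cite[\S 4]{Fa1}.

\vspace{5mm}
\noindent
{\bf Notation :}
All algebraic extensions of $\Q_p$ lie in a fixed algebraic closure $\overline{\Q}_p$,
with completion $\Cp$, and $G_F=\Gal(\overline{\Q}_p/F)$.
For a $p$-adic field $F$, the residue field has $q_F=p^{f_F}$ elements,
$F_0$ is the largest subfield unramified over $\Q_p$,
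and $\Fr_F\in G_F$ is an arithmetic Frobenius.
We put $f_{F'/F}=f_{F'}/f_F$.
Representations are continuous and finite dimensional over $\Q_p$,
and $\chi$ is the $p$-adic cyclotomic character.
We write $x\sim y$ if $x/y$ is a root of unity.
A rational power $x^h$ is well defined up to $\sim$, which affects neither
its integrality nor its complex absolute values.
Statements in \cite{KT}, \cite{Oz1} and \cite{Oz2} are numbered as in the arXiv versions.

\section{Proofs of main theorems}

Throughout this section we put
$$
\nu=\Nr_{k/\Q_p}(\pi)\in q\Z_p^{\times}.
$$
The extension $k_{\pi}/k$ is abelian and totally ramified.
The only other thing we need to know about it is that there is an element $g_{\pi}\in G_k$ such that
\begin{equation}
\label{eq:cft}
g_{\pi}|_{k_{\pi}}=\mathrm{id},\qquad
g_{\pi} \text{ induces } x\mapsto x^q \text{ on } \overline{\mathbb{F}}_p,\qquad
\chi(g_{\pi})=q/\nu .
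\end{equation}
This is local class field theory \cite[\S\S 2--3]{Se1}.
Take for $g_{\pi}$ a lift of $\Art_k(\pi)$, where the Artin map is normalized arithmetically.
The first two properties are the usual description of $\Art_k(\pi)$.
The third holds because $\Art_k(\pi)$ restricts to $\Art_{\Q_p}(\nu)$,
and $\chi(\Art_{\Q_p}(p^au))=u^{-1}$ for $a\in\Z$ and $u\in \Z_p^{\times}$.

\begin{definition}
\label{def:Weil}
Let $Q$ be a power of $p$ and $w\in \Q$.
An algebraic number is a {\it $Q$-Weil number of weight $w$}
if all its complex conjugates have absolute value $Q^{w/2}$.
If it is also an algebraic integer, it is a {\it $Q$-Weil integer of weight $w$}.
\end{definition}

\begin{definition}
\label{def:rep}
Let $F$ be a $p$-adic field and $U$ a representation of $G_F$.

\noindent
(1) For $j\in \Z$, put $D^F_j(U)=(\Cp(-j)\otimes_{\Q_p}U)^{G_F}$ and $m_j=\dim_F D^F_j(U)$.
The representation $U$ is {\it Hodge-Tate} if $\sum_j m_j=\dim U$.
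Its {\it Hodge-Tate weights} are then the integers $j$, counted with multiplicity $m_j$.
Thus $\chi$ has Hodge-Tate weight $1$.

\noindent
(2) If $U$ is semi-stable, its {\it Frobenius eigenvalues} are the eigenvalues of
the $F_0$-linear map $\varphi^{f_F}$ on $D^F_{\st}(U)=(B_{\st}\otimes_{\Q_p}U)^{G_F}$,
counted with multiplicity.
We call $U$ {\it pure of weight $w$} if they are all $q_F$-Weil numbers of weight $w$.
\end{definition}

We use the following basic facts from Fontaine's theory \cite[\S\S 3 and 5]{Fo}.
Here $F'/F$ is any finite extension.

\begin{itemize}
\item[(a)] By Galois descent, $D^{F'}_j(U)=F'\otimes_F D^F_j(U)$.
So $U$ is Hodge-Tate if and only if $U|_{G_{F'}}$ is, and the weights are the same.
If $U$ is semi-stable then so is $U|_{G_{F'}}$,
and its Frobenius eigenvalues are the $f_{F'/F}$-th powers of those of $U$.

\item[(b)] Semi-stable representations are Hodge-Tate.
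They are closed under direct sums, subquotients and tensor products,
and on them $D^F_{\st}$ and $\bigoplus_j D^F_j$ are exact tensor functors.
In particular, passing from $U$ to $\det U$ adds up the Hodge-Tate weights
and multiplies together the Frobenius eigenvalues.

\item[(c)] A semi-stable character $G_F\to \Q_p^{\times}$ of Hodge-Tate weight $m$
equals $\chi^m\lambda$ with $\lambda$ unramified \cite[\S 5.4]{Fo}.
The Frobenius eigenvalue of $\chi^m\lambda$ is $q_F^{-m}\lambda(\Fr_F)^{-1}$.
\end{itemize}

\noindent
To check the signs in (c), note that $D^F_{\st}(\chi^m\lambda)$ is spanned by
$b\,t_{\mathrm{cyc}}^{-m}\otimes 1$.
Here $t_{\mathrm{cyc}}$ is the cyclotomic period, on which $\varphi$ acts by $p$,
and $b\in W(\overline{\mathbb{F}}_p)^{\times}$ satisfies
$\varphi^{f_F}(b)=\Fr_F(b)=\lambda(\Fr_F)^{-1}b$.

Both theorems of the Introduction will be deduced from the next one.

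\begin{theorem}
\label{thm:key}
Let $V$ be a semi-stable representation of $G_K$, pure of weight $w\neq 0$,
whose Hodge-Tate weights lie in $[h_1,h_2]$.
Suppose that $V^{G_L}\neq 0$ for a finite extension $L$ of $Kk_{\pi}$.
Then there is a non-zero $h\in [h_1,h_2]\cap (1/d)\Z$ with the following properties.

\noindent
{\rm (1)} $\nu$ is a $q$-Weil number of weight $-w/h$.

\noindent
{\rm (2)} Let $r\in\Z$. If $q_K^r\beta$ is an algebraic integer for every Frobenius eigenvalue
$\beta$ of $V$, then $q^r\nu^{-h}$ is an algebraic integer.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:key}}

We need two lemmas. The first accounts for the denominator $d$.

\begin{lemma}
\label{lem:count}
Let $W$ be an irreducible Hodge-Tate representation of $G_k$ with abelian image.
Let $n$ be its dimension and $m$ the sum of its Hodge-Tate weights.
Then $m/n\in (1/d)\Z$.
\end{lemma}

\begin{proof}
Let $E\subset \mathrm{End}_{\Q_p}(W)$ be the $\Q_p$-algebra generated by the image of $G_k$.
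It is commutative and $W$ is a faithful simple $E$-module,
so $E$ is a field and $[E:\Q_p]=n$.
The action of $E$ on $W$ commutes with $G_k$, which makes $D^k_j(W)$ an $E$-vector space.
Therefore $n$ divides $\dim_{\Q_p}D^k_j(W)=dm_j$ for each $j$,
and so $n$ divides $\sum_j j\,dm_j=dm$.
\end{proof}

The second lemma accounts for the norm of $\pi$.

\begin{lemma}
\label{lem:det}
Let $W$ be a representation of $G_k$ which is trivial on $G_{k_{\pi}}$
and becomes semi-stable over a finite extension $K$ of $k$.
Let $m$ be the sum of its Hodge-Tate weights,
$\alpha$ the product of the Frobenius eigenvalues of $W|_{G_K}$, and $f=f_{K/k}$.
Then $\alpha\sim \nu^{-mf}$.
\end{lemma}

\begin{proof}
By (b) and (c), we have $\det W|_{G_K}=\chi^m\lambda$ with $\lambda$ unramified,
and $\alpha^{-1}=q^{mf}\lambda(\Fr_K)$.
Since $G_K$ has finite index in $G_k$, there is an integer $c\ge 1$ such that
$g=g_{\pi}^{fc}$ lies in $G_K$.
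By \eqref{eq:cft}, $g$ acts trivially on $W$ and agrees with $\Fr_K^c$ on $\overline{\mathbb{F}}_p$.
Hence
\[
1=\det(g\mid W)=\chi(g)^m\lambda(g)=(q/\nu)^{mfc}\lambda(\Fr_K)^c=(\nu^{mf}\alpha)^{-c}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $L=K'k_{\pi}$ with $K'$ finite over $Kk$.
By (a), all the hypotheses, including that of (2), persist when $K$ is replaced by $K'$.
So we may assume that $k\subset K$ and $L=Kk_{\pi}$.
Restriction then identifies $H=\Gal(L/K)$ with an open subgroup of $\Gamma=\Gal(k_{\pi}/k)$,
and $V^{G_L}$ is a non-zero representation of $H$.
Choose an irreducible $\Gamma$-subrepresentation
$$
W\subset \mathrm{Ind}_H^{\Gamma}\,V^{G_L}=\bigoplus_{\gamma\in \Gamma/H}\gamma\otimes V^{G_L},
$$
and view it as a representation of $G_k$.
Since $\Gamma$ is abelian, each summand on the right is $H$-isomorphic to $V^{G_L}$.
Thus $W|_{G_K}$ embeds in a direct sum of copies of $V$.
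By (b) it is semi-stable, and its Hodge-Tate weights and Frobenius eigenvalues
occur among those of $V$.
By (a), $W$ is Hodge-Tate already as a representation of $G_k$.

Both lemmas therefore apply to $W$; let $n,m,\alpha,f$ be as in their statements.
The mean Hodge-Tate weight $h=m/n$ lies in $[h_1,h_2]$,
and it lies in $(1/d)\Z$ by Lemma \ref{lem:count}.
Lemma \ref{lem:det} gives
$$
\nu^{-hnf}\sim \alpha .
$$
Now $\alpha$ is a product of $n$ Frobenius eigenvalues of $V$.
So it is algebraic, and all its complex conjugates have absolute value $q^{nfw/2}\neq 1$.
It follows that $h\neq 0$, that $\nu$ is algebraic,
and that all complex conjugates of $\nu$ have absolute value $q^{-w/(2h)}$.
This is (1).
Under the hypothesis of (2), the number $q_K^{rn}\alpha$ is an algebraic integer.
Since $(q^r\nu^{-h})^{nf}\sim q_K^{rn}\alpha$, so is $q^r\nu^{-h}$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.3]{Oz1}, the Frobenius eigenvalues of $V$ are allowed to be
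Weil numbers of several non-zero weights.
We do not need this case, but the same proof covers it, because $W|_{G_K}$ is automatically pure.
Indeed, let $E$ be as in the proof of Lemma \ref{lem:count}.
The Frobenius of $K_0$ permutes the factors of $K_0\otimes_{\Q_p}E$ transitively
and $\varphi$ is bijective on $D^K_{\st}(W)$,
so this module is free over $K_0\otimes_{\Q_p}E$, necessarily of rank one.
The map $\varphi^{f_K}$ is multiplication by an element of that ring,
and this element lies in $E$ because $\varphi^{f_K}$ commutes with $\varphi$.
The Frobenius eigenvalues of $W|_{G_K}$ are its conjugates over $\Q_p$,
and hence they have a common weight.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:av} and \ref{thm:var}}

The geometric input is the following known result.

\begin{itemize}
\item[(d)] If a proper smooth variety $X/K$ has good reduction, then
$H^i_{\aet}(X_{\overline{K}},\Q_p)$ is crystalline, hence semi-stable.
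Its Hodge-Tate weights lie in $[-i,0]$,
and its Frobenius eigenvalues are $q_K$-Weil integers of weight $i$.
\end{itemize}

\noindent
This combines the crystalline comparison theorem \cite{Fa2} with the Weil conjectures \cite{De}
in their crystalline form (\cite[Theorem 1]{KM} in the projective case,
and \cite{CLS}, \cite{Na} in the proper case).
For Theorem \ref{thm:av}, only $H^1$ of an abelian variety is needed.

\begin{proof}[Proof of Theorem \ref{thm:var}]
After enlarging $K$ and $L$, we may assume that $X$ has good reduction.
Twisting by $\chi^r$ adds $r$ to the Hodge-Tate weights
and multiplies the Frobenius eigenvalues by $q_K^{-r}$.
By (b) and (d), $V$ is therefore semi-stable and pure of weight $i-2r\neq 0$,
its Hodge-Tate weights lie in $[r-i,r]$,
and $q_K^r\beta$ is an algebraic integer for each of its Frobenius eigenvalues $\beta$.
Now apply Theorem \ref{thm:key}.
\end{proof}

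\begin{proof}[Proof of Theorem \ref{thm:av}]
The hypothesis on $\nu$ does not involve $K$.
After enlarging $K$ and $L$, we may thus assume that $k\subset K$, that $L=Kk_{\pi}$,
and that $A$ extends to an abelian scheme $\mathcal{A}$ over the integers of $K$.

\medskip
\noindent
{\bf The $p$-part of $A(L)_{\tor}$ : }
Suppose that $A(L)[p^{\infty}]$ is infinite.
For $j\ge 1$, the points of $A(L)$ of exact order $p^j$ then form a non-empty finite set.
Under multiplication by $p$ these sets have a non-empty inverse limit,
so the rational Tate module satisfies $V_p(A)^{G_L}\neq 0$.
This subspace is $G_K$-stable, because $L/K$ is Galois.
Its dual is a non-zero quotient of $V_p(A)^{\vee}=H^1_{\aet}(A_{\overline{K}},\Q_p)$
on which $G_L$ acts trivially.
Theorem \ref{thm:var}, with $i=1$ and $r=0$, provides $h=-t/d$ with an integer $1\le t\le d$
such that $\nu$ is a $q$-Weil number of weight $d/t$ and $\nu^{t/d}$ is an algebraic integer.
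Then $\nu$ is a $q$-Weil integer of weight $d/t$, contrary to the hypothesis.

\medskip
\noindent
{\bf The prime-to-$p$ part of $A(L)_{\tor}$ : }
The residue field $\mathbb{F}$ of $L$ is finite,
since $L/k_{\pi}$ is finite and $k_{\pi}/k$ is totally ramified.
For $N$ prime to $p$ the group scheme $\mathcal{A}[N]$ is finite \'etale,
so reduction is injective on $A(L)[N]$.
Hence the whole prime-to-$p$ part of $A(L)_{\tor}$ embeds in the finite group
$\mathcal{A}(\mathbb{F})$.
\end{proof}

\begin{remark}
\label{rem:ex}
If $\nu\sim q$, then $\nu$ has weight $2$, and $2=d/t$ forces $d$ to be even.
So for $\nu\sim q$ and $d$ odd, $A(Kk_{\pi})_{\tor}$ is finite
whenever $A$ has potential good reduction.
The case $k=\Q_p$, $\pi=p$ is Imai's theorem.
For another case, take $p\equiv 2 \pmod 3$ and $k=\Q_p(\pi)$ with $\pi^3=p$.
Here $\nu=q=p$, $d=3$ and $d_G=6$.
Theorem \ref{thm:av} applies, whereas the weight $2=d_G/3$ is among those excluded in
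\cite[Theorem 1.1]{Oz1} and \cite[Theorem 1.1]{Oz2}.
\end{remark}

\end{document}
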